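\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{co}[theorem]{Corollary}
\newtheorem{qst}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{de}[theorem]{Definition}
\newtheorem{re}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conv}[theorem]{Convention}

\newcommand{\cC}{\mathcal C}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\Con}{\operatorname{Con}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\ind}{\mathrel{\downarrow}}
\newcommand{\rest}{{\upharpoonright}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{A criterion for existence over a predicate}
\author{Claude}
\date{Autonomous unpublished manuscript}

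\begin{document}
\maketitle

\begin{abstract}
We determine exactly which countable theories $T$ with a unary predicate $P$ have the following strong form of full existence: every complete subset $A$ of an $\aleph_1$-saturated model lies in an elementary submodel with the same $P$-part as $A$. The criterion is syntactic, and requires neither stability nor stable embeddedness. This extends Usvyatsov's theorem on fully stable theories. For languages of any size, we prove existence over $|T|$-compact $P$-parts when $P$ is stably embedded and $T$ is fully stable or rosy, and we show that the compactness is needed. Plain full existence, on the other hand, has no absolute criterion: for one decidable $\aleph_0$-categorical theory it is equivalent to GCH.
\end{abstract}

\section{Introduction}

\subsection{Motivation and Summary}

Fix a complete theory $T$ and a unary predicate $P$ of its language. We would like to enlarge a given set $A$ to a model without adding points to $P$. For this, every formula over $A$ with a solution in $P$ must already have one in $P^A=A\cap P$. Such sets are called \emph{complete}, and $T$ has \emph{full existence} if every complete set can be so enlarged.

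Usvyatsov \cite[Theorem 7.6]{Us25} proved full existence under three assumptions: $T$ is countable, $P$ is stably embedded, and $T$ is fully stable over $P$. His model is locally constructible over $A$, so a copy of it can be found inside every $\aleph_1$-saturated model containing $A$, however large $A$ is. When a suitable model can always be found there, we speak of \emph{$\aleph_1$-inner existence}.

Our main result, Theorem \ref{th:main}, gives the exact hypothesis for this conclusion.

\begin{quote}
\emph{Let $T$ be countable and $P$ arbitrary. Then $T$ has $\aleph_1$-inner existence if and only if it has the finite witness property.}
\end{quote}

The finite witness property (Definition \ref{de:fwp}) says, roughly, that for each formula $\psi(x,y,z)$, a finite amount of information about $x$ confines a witness for $(\exists z\in P)\psi(x,b,z)$ to finitely many candidates in $P^A$, for all $b\in A$ at once. It holds in fully stable theories. It also holds in rosy theories with $P$ stably embedded, and in theories with Skolem functions for any $P$. When it fails, no degree of saturation of the ambient model helps.

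We then remove countability. Suppose that $P$ is stably embedded and that $T$ is fully stable or rosy; more generally, a local character condition suffices. For every $\lambda\ge|T|$, a complete set whose $P$-part is $\lambda$-compact extends to a $\lambda$-compact model with the same $P$-part (Theorem \ref{th:lambda}). Usvyatsov's existence theorem is the fully stable case with $\lambda=\aleph_0$. For $\lambda$ not the successor of a singular cardinal, there is a converse: \emph{every} structure that is not $\lambda$-compact, in a language of size at most $\lambda$, gives rise to a fully stable counterexample of size at most $\lambda$ (Theorem \ref{th:compact}).

One would most like to have a criterion for full existence itself, with no ambient model. We show that no absolute criterion exists. There is a decidable $\aleph_0$-categorical theory, with $P$ stably embedded, which has full existence if and only if GCH holds (Theorem \ref{th:gch}). We also give an NIP theory which is categorical over $P$ and fails full existence in ZFC (Example \ref{ex:torsor}).

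\subsection{Background}

The first result of this kind is Lachlan's \cite{La72}, which gives full existence for countable stable theories. Newelski \cite{Ne89} showed that set theory intervenes when one tries to extend Lachlan's work to uncountable languages. Stability over a predicate was introduced by Pillay and Shelah \cite{PS85}. Shelah and Usvyatsov \cite{SU25} deduce, from the stability of certain systems of models, that every model of the theory of $P$ is the $P$-part of a model of $T$. This is known as the Gaifman property. Arbitrary complete sets are the subject of \cite{Us25}, whose Questions 1.1 and 1.2 can be put as follows.

\begin{qst}\label{q:1}
Which theories have full existence?
\end{qst}

\begin{qst}\label{q:2}
What must be assumed about a model $N$ of the theory of $P$ to get existence for all complete sets with $P$-part $N$?
\end{qst}

Theorems \ref{th:main} and \ref{th:gch} address the first question. Theorems \ref{th:lambda} and \ref{th:compact} address the second.

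Three later works are close to ours. Bays, Kaplan and Simon have announced another sufficient condition for existence over a stably embedded predicate, which holds in countable simple theories; see \cite{Ka25} and the introductions of \cite{Pi26,Us26}. Existence for countable simple theories is thus their result. We have not seen their manuscript, and in the countable stably embedded case their condition may well overlap with ours. The announcements concern sufficiency. They also include examples, one due to Hrushovski, where existence fails although $P$ is stably embedded.

Usvyatsov \cite{Us26} shows, for fully stable $T$ and $\lambda>|T|$, that a complete set with a $\lambda$-saturated $P$-part extends to a $\lambda$-saturated, $\lambda$-constructible model with the same $P$-part. This generalizes work of Chatzidakis \cite{Ch23} on $ACFA_0$, and he leaves open what happens in positive characteristic. Corollary \ref{co:acfa} gives the $\lambda$-saturated model in every characteristic. It makes no claim about constructibility.

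Pillay \cite{Pi26} constructs a theory that is categorical over $P$ but not fully stable. Example \ref{ex:torsor} shows that such a theory can even fail full existence.

\medskip

Section 2 fixes the terminology. Section 3 introduces the finite witness property, and Section 4 contains the compactness argument on which both the positive results and the converse rest. Section 5 treats local character. The existence theorems are proved in Section 6. Section 7 shows that compactness of the $P$-part is necessary, and Section 8 deals with plain full existence.

\section{The setting}

\subsection{Conventions}

\begin{conv}
Throughout, $T$ is a complete theory with monster model $\cC$, and $P$ is a unary predicate defining an infinite set. We Morleyize, so the language is relational and every formula is equivalent to an atomic one. We write $T^P$ for the theory of the substructure $P^\cC$.
\end{conv}

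Letters $x,y,z,a,b,c,d$ denote finite tuples, and $b\in A$ means that the entries of $b$ are in $A$. Satisfaction, consistency and $\vdash$ refer to $\cC$ unless another structure is named. Partial types are consistent. A structure is \emph{$\lambda$-compact} if it realizes every finitely satisfiable set of fewer than $\lambda$ formulas with parameters. For models of $T$ or $T^P$ and $\lambda>|T|$, this is $\lambda$-saturation. In examples we use several sorts and function symbols, to be converted into predicates in the usual way.

Each set $A\subseteq\cC$ is also a substructure, and $A\equiv B$, $A\prec B$ refer to these substructures. Quantifier elimination has two consequences that we use often. First, an elementary extension of the structure $A$ embeds into $\cC$ over $A$, so we regard it as a subset of $\cC$. Second, the consistency of $\varphi(x,c)$ is an atomic condition on $c$, which we write as $\Con(\varphi(x,c))$. It can therefore be evaluated in any set containing $c$, and the same goes for implications between formulas.

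We say that $P$ is \emph{stably embedded} if every definable relation on $P$ is definable with parameters from $P$. Together with our convention, this is Hypothesis 1 of \cite{Us25}. \emph{We assume it only where we say so.}

\subsection{Completeness, existence, and stability}

The following notions are taken from \cite{PS85,Us25}.

\begin{de}
\begin{enumerate}
\item A set $A$ is \emph{complete} if every formula over $A$ with a solution in $P^\cC$ has a solution in $P^A$.
\item $A$ has the \emph{existence property} if $A\subseteq M$ and $P^M=P^A$ for some $M\prec\cC$. If all complete sets have it, $T$ has \emph{full existence}.
\item For complete $A$, let $S_*(A)$ be the set of types $\tp(a/A)$ such that $Aa$ is complete and $P^{Aa}=P^A$.
\item Let $P$ be stably embedded. A complete set $A$ is \emph{stable} if $|S_*(B)|\le|B|^{|T|}$ whenever $B\equiv A$. We call $T$ \emph{fully stable} if all complete sets are stable, and \emph{fully stable over $N$} if those with $P$-part $N$ are.
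\end{enumerate}
\end{de}

For a formula $\psi(x,y,z)$ without parameters, put
\[
W_\psi(x,y,z):=\quad z\in P\ \wedge\ \bigl[(\exists z'\in P)\psi(x,y,z')\rightarrow\psi(x,y,z)\bigr].
\]
Thus $z$ is a witness, provided there is one. Note that $\models\forall xy\,\exists z\,W_\psi$.

\begin{obs}\label{obs:basic}
Let $A$ be complete.
\begin{enumerate}
\item A type $p(x)\in S(A)$ is in $S_*(A)$ if and only if for every $\psi$ and $b\in A$ there is $d\in P^A$ with $W_\psi(x,b,d)\in p$.
\item Every $B\equiv A$ is complete. So is the union of a chain of complete sets, and so is any set lying between $P^M$ and $M$ for a model $M$.
\item If $P$ is stably embedded, every $A$-definable relation on $P$ is $P^A$-definable.
\end{enumerate}
\end{obs}

\begin{proof}
(i) For $a\models p$, the condition says that every formula over $Aa$ with a solution in $P$ has one in $P^A$. Applied to the formulas $z=a_i$, this also gives $P^{Aa}=P^A$.

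(ii) By quantifier elimination, completeness is a first order scheme in the structure $A$. The rest is immediate.

(iii) The relation is defined by some $\chi(z,d)$ with $d\in P$. The statement that $\chi(z,d)$ defines it is a formula in $d$ over $A$, so it has a solution in $P^A$.
\end{proof}

\begin{de}
$T$ has \emph{$\kappa$-inner existence} if for every $\kappa$-saturated model $M^*$ and every complete $A\subseteq M^*$, there is $M\prec M^*$ with $A\subseteq M$ and $P^M=P^A$.
\end{de}

There is no restriction on $|A|$ here. Inner existence for any $\kappa$ implies full existence, and by L\"owenheim--Skolem one can then take $|M|\le|A|+|T|$.

\begin{re}
A type is locally isolated if, for each $\varphi$, its $\varphi$-part is implied by one of its formulas. A locally constructible model over $A$ is built by successively realizing such types. For countable $T$, each of them is equivalent to a countable subtype, so the construction can be carried out in any $\aleph_1$-saturated model containing $A$. This is why \cite[Theorem 7.6]{Us25} yields $\aleph_1$-inner existence.
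\end{re}

\section{The finite witness property}

Observation \ref{obs:basic}(i) imposes one requirement for each pair $(\psi,b)$. The idea of \cite{La72,Us25} is to meet all the requirements for a given $\psi$ by a single formula. There, that formula determines the witnesses. We ask only that it leave finitely many choices.

\begin{de}\label{de:fwp}
Let $A$ be complete.
\begin{enumerate}
\item A partial type $\pi(x)$ over $A$ \emph{covers} $\psi(x,y,z)$ over $A$ if there is $n<\omega$ such that, for every $b\in A$, there are $d_1,\dots,d_n\in P^A$ with
\[
\pi(x)\vdash\bigvee_{i=1}^n W_\psi(x,b,d_i).
\]
\item $A$ has the \emph{finite witness property} if for every consistent formula $\theta(x)$ over $A$ and every $\psi(x,y,z)$, some consistent formula over $A$ implies $\theta$ and covers $\psi$.
\item $T$ has the \emph{finite witness property} if every complete set does.
\end{enumerate}
\end{de}

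Covering is preserved when $\pi$ is enlarged. Observation \ref{obs:basic}(i) gives:

\begin{obs}\label{obs:cover}
If $\pi$ covers every $\psi$ over $A$, then all its completions over $A$ belong to $S_*(A)$.
\end{obs}

\begin{re}\label{re:absolute}
A consistent $\theta(x,c)$ and a formula $\psi$ show that $A$ fails the finite witness property exactly when, for all $\chi(x,u)$ and $n$, the structure $A$ satisfies
\begin{multline*}
\forall u\Bigl[\Con\bigl(\theta(x,c)\wedge\chi(x,u)\bigr)\rightarrow\\
\exists y\,(\forall z_1,\dots,z_n\in P)\,
\Con\Bigl(\theta(x,c)\wedge\chi(x,u)\wedge\bigwedge_{i=1}^n\neg W_\psi(x,y,z_i)\Bigr)\Bigr].
\end{multline*}
So this depends only on $\Th(A,c)$. Being a complete subset of a model of $T$ is also first order. Hence $T$ fails the finite witness property if and only if, for some $\theta$ and $\psi$, an explicitly given theory is consistent. In particular, for countable $T$ the property is arithmetical in $T$, and therefore absolute.
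\end{re}

\begin{de}
A partial type $\pi(x)$ over a complete set $A$ is \emph{thick} if for every formula $\theta(x)$ over $A$ consistent with $\pi$, every $\psi$ and every $b\in A$, there is $d\in P^A$ such that $\pi\cup\{\theta,W_\psi(x,b,d)\}$ is consistent.
\end{de}

The next lemma is essentially contained in \cite[Section 4]{Us25} and \cite[Section 4]{Us26}.

\begin{lem}\label{lem:thick}
Let $A$ be complete. Finite types over $A$ are thick. If $P$ is stably embedded and $P^A$ is $\lambda$-compact, then all partial types over $A$ of size less than $\lambda$ are thick.
\end{lem}

\begin{proof}
We may absorb $\theta$ into $\pi$. We need a realization in $P^A$ of
\[
\Sigma(z)=\Bigl\{\exists x\Bigl(\bigwedge\pi_0(x)\wedge W_\psi(x,b,z)\Bigr):\pi_0\subseteq\pi\text{ finite}\Bigr\}.
\]
This set is realized in $P^\cC$, so it is finitely satisfiable in $P^A$. That proves the first statement. In the second, $|\Sigma|<\lambda$, and by Observation \ref{obs:basic}(iii) each member of $\Sigma$ is equivalent to an atomic formula over $P^A$.
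\end{proof}

\begin{ex}\label{ex:skolem}
By Lemma \ref{lem:thick}, a formula isolating a complete type over a complete set covers every $\psi$, with $n=1$. So a theory with definable Skolem functions has the finite witness property for every $P$. Here $P$ need not be stably embedded: take a Skolemization of $(\mathbb R,<,\mathbb Q)$ in a countable language, with $P=\mathbb Q$.
\end{ex}

\section{Large types}

Fix a complete set $A$ and a partial type $\pi(x)$ over it. Let $A^\pi$ be the expansion of the structure $A$ by the predicates
\[
F_\chi=\{c\in A:\pi\cup\{\chi(x,c)\}\text{ is consistent}\},
\]
one for each formula $\chi(x,u)$. Suppose $B^+\succ A^\pi$ has underlying set $B\subseteq\cC$. Call a formula $\chi(x,c)$ over $B$ \emph{large} if $B^+\models F_\chi(c)$. Call a complete type over $B$ large if all its formulas are.

The following is a first order scheme true in $A^\pi$, hence in $B^+$:
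\begin{quote}
$x=x$ is large, and if a large formula implies a finite (possibly empty) disjunction, then one of the disjuncts is large.
\end{quote}
Consequently, \emph{a set of formulas over $B$ whose finite conjunctions are large extends to a large complete type}. Indeed, it stays consistent when we add the negations of all formulas that are not large, and any completion of the result is large.

\begin{lem}\label{lem:large}
Let $B^+\succ A^\pi$, and let $p\in S(B)$ be large.
\begin{enumerate}
\item Suppose that no consistent extension of $\pi$ by one formula over $A$ covers $\psi$ over $A$. Then there are $C^+\succ B^+$ with $|C|\le|B|+|T|$ and a large $q\in S(C)\setminus S_*(C)$ extending $p$.
\item Suppose that $\pi$ is thick. Then there are $C^+\succ B^+$ and a large $q\in S_*(C)$ extending $p$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For a formula $\theta(x)$ with parameters and $n\ge1$, let $\rho_{\theta,n}(y)$ be the formula of the expanded language which says
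\[
(\forall z_1,\dots,z_n\in P)\quad
\theta(x)\wedge\bigwedge_{i=1}^n\neg W_\psi(x,y,z_i)\ \text{ is large}.
\]
By assumption, $A^\pi\models\exists y\,\rho_{\theta,n}(y)$ for every large $\theta$ and every $n$. This is a first order scheme, so it holds in $B^+$. The formula $\rho_{\theta,n}$ becomes stronger when $\theta$ is strengthened or $n$ is increased. Hence $\{\rho_{\theta,n}:\theta\in p,\ n\ge1\}$ is finitely satisfiable in $B^+$.

Let $b$ realize this set in some $C^+\succ B^+$ of the required size. All finite conjunctions from
\[
p(x)\cup\{\neg W_\psi(x,b,d):d\in P^C\}
\]
are large. Extend it to a large $q\in S(C)$. By Observation \ref{obs:basic}(i), $q\notin S_*(C)$.

(ii) Thickness is also a first order scheme in $A^\pi$. So, given $\psi$ and $b\in B$, the conditions
\[
z\in P\ \text{ and }\ \theta(x)\wedge W_\psi(x,b,z)\text{ is large}\qquad(\theta\in p)
\]
are finitely satisfiable in $B^+$. Realize them by $d$ in an elementary extension, and extend $p\cup\{W_\psi(x,b,d)\}$ to a large complete type over that extension. Treat all pairs $(\psi,b)$ with $b\in B$ in turn, taking unions at limits. Then repeat the whole process $\omega$ times. The resulting type is large and satisfies Observation \ref{obs:basic}(i).
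\end{proof}

\section{Local character over $P$}

We now isolate what fully stable theories and rosy theories have in common.

\begin{de}
A complete set $A$ has \emph{local character over $P$} if there is an infinite cardinal $\kappa$ with the following property. For every $B\succ A$ and $p\in S_*(B)$ there is $B_0\subseteq B$ with $|B_0|\le\kappa$ such that $p\rest C\in S_*(C)$ whenever $B_0\subseteq C\prec B$.
\end{de}

\begin{prop}\label{prop:lc}
Suppose that $A$ has local character over $P$ and $\pi$ is a thick type over $A$. Then each $\psi$ is covered by a consistent extension of $\pi$ by one formula over $A$. In particular, $A$ has the finite witness property.
\end{prop}

\begin{proof}
Suppose this fails for $\psi$. Then both parts of Lemma \ref{lem:large} apply. Starting from $A^\pi$, use them alternately to build a continuous elementary chain $\langle B_i^+:i<\kappa^+\rangle$ and an increasing continuous chain of large types $p_i\in S(B_i)$. We get $p_i\notin S_*(B_i)$ for odd $i$, and $p_i\in S_*(B_i)$ for even successor $i$.

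Let $B$ and $p$ be the unions. The even stages give $p\in S_*(B)$. But every subset of $B$ of size at most $\kappa$ lies in some $B_i\prec B$ with $i$ odd, contradicting local character. The last statement follows from Lemma \ref{lem:thick}.
\end{proof}

To verify local character we use two known results.

\begin{fact}[{\cite{PS85}; see \cite[Corollary 5.6]{SU19} or \cite[Corollary 3.6]{Us25}}]\label{fact:def}
Let $P$ be stably embedded, $B$ stable and $p\in S_*(B)$. For each $\varphi(x,u)$, the set $\{c\in B:\varphi(x,c)\in p\}$ is definable with parameters in the structure $B$.
\end{fact}

\begin{fact}[\cite{On06,Ad09}]\label{fact:rosy}
Simple theories and o-minimal theories are rosy. In a rosy theory, thorn-independence $\ind$ on $\cC^{\eq}$ is symmetric and has the following properties.
\begin{enumerate}
\item There is $\kappa$ such that for all finite $a$ and all $B$, we have $a\ind_{B_0}B$ for some $B_0\subseteq B$ with $|B_0|\le\kappa$.
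\item If $a\ind_{B_0}B$ and $B_0\subseteq C\subseteq B$, then $\acl^{\eq}(aC)\cap\acl^{\eq}(B)=\acl^{\eq}(C)$.
\item If $M$ is a model and $\tp(B/Ma)$ is finitely satisfiable in $M^{\eq}$, then $B\ind_M a$.
\end{enumerate}
\end{fact}

\begin{lem}\label{lem:lc}
Let $P$ be stably embedded and $A$ complete. If $A$ is stable, or if $T$ is rosy, then $A$ has local character over $P$.
\end{lem}

\begin{proof}
Let $B\succ A$ and $p=\tp(a/B)\in S_*(B)$.

If $A$ is stable, so is $B$. For each $\psi$, let $\delta_\psi(y,z)$ define $\{(b,d):W_\psi(x,b,d)\in p\}$ in the structure $B$. Let $B_0$ consist of the parameters of these $|T|$ formulas. Then $B\models\forall y\,(\exists z\in P)\,\delta_\psi(y,z)$. The same holds in any $C$ with $B_0\subseteq C\prec B$, so $p\rest C\in S_*(C)$.

If $T$ is rosy, take $B_0$ as in Fact \ref{fact:rosy}(i), and let $B_0\subseteq C\prec B$. Fix $\psi$ and $c\in C$. Let $Z$ be the nonempty relation on $P$ defined by $W_\psi(a,c,z)$, and let $e$ be its code. By Observation \ref{obs:basic}(iii) for the complete set $Ba$, the relation $Z$ is definable over $P^B$. So
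\[
e\in\acl^{\eq}(aC)\cap\acl^{\eq}(B)=\acl^{\eq}(C).
\]
Let $Z_1,\dots,Z_m$ be the conjugates of $Z$ over $C$. Consider the set of tuples $(z_1,\dots,z_m)$ from $P$ such that every $Z_j$ contains some $z_i$. It is nonempty, definable and invariant over $C$, hence definable over $C$. Since $C$ is complete, this set has a point in $P^C$. So $Z$ has a point in $P^C$, as required.
\end{proof}

\section{The existence property}

\begin{lem}\label{lem:max}
Let $\lambda$ be infinite, and let $A$ be a complete subset of a $\lambda^+$-saturated model $M^*$. Assume the following for every complete $B$ with $A\subseteq B\subseteq M^*$ and $P^B=P^A$: each partial type over $B$ of size less than $\lambda$ extends to one of size at most $\lambda$, all of whose completions over $B$ are in $S_*(B)$. Then there is a $\lambda$-compact $M\prec M^*$ with $A\subseteq M$ and $P^M=P^A$.
\end{lem}

\begin{proof}
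By Zorn's Lemma, take a maximal such set $B$. Given a partial type over $B$ of size less than $\lambda$, extend it as in the assumption and realize the extension by $a\in M^*$. Then $\tp(a/B)\in S_*(B)$, so $a\in B$ by maximality. Thus $B\prec M^*$ by the Tarski--Vaught test, and $B$ is $\lambda$-compact.
\end{proof}

For the converse we build a saturated model and a complete subset together. The subset grows so as to spoil each candidate for a realization of a fixed formula, and a coheir condition ensures that a spoiled candidate is never repaired.

\begin{prop}\label{prop:converse}
Suppose that $T$ is countable and fails the finite witness property. Let $\kappa$ be uncountable and let $\mu=\mu^{<\kappa}$ be regular. Then there are a $\kappa$-saturated model $M^*$ of size $\mu$ and a complete $B^*\subseteq M^*$ such that no $M\prec M^*$ satisfies $B^*\subseteq M$ and $P^M=P^{B^*}$.
\end{prop}

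\begin{proof}
Let $A$, $\theta(x)$ and $\psi$ witness the failure. By Remark \ref{re:absolute} we may take $A$ countable. Put $\pi=\{\theta\}$. The predicates of $A^\pi$ are then defined by atomic formulas over $A$. So every $B\succ A$ expands to $B^+\succ A^\pi$, in which ``large'' means ``consistent with $\theta$''.

Consider pairs $(M,B)$, where $M\prec\cC$, $|M|=\mu$ and $A\prec B\subseteq M$. Write $(M,B)\le(M',B')$ if $M\subseteq M'$, $B\prec B'$, and
\[
\text{every formula over $M$ with a solution in $P^{B'}$ has a solution in $P^B$.}
\]
This is a partial order, and the union of a chain of length at most $\mu$ is an upper bound of that chain. Moreover,
\begin{equation}\label{eq:persist}
\begin{gathered}
\text{if $(M,B)\le(M',B')$, $a\in M$ and $\tp(a/B)\notin S_*(B)$,}\\
\text{then $\tp(a/B')\notin S_*(B')$.}
\end{gathered}
\end{equation}
Indeed, some formula $W_{\psi'}(a,b,z)$ with $b\in B$ has no solution in $P^B$, and so it has none in $P^{B'}$.

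\medskip\noindent\emph{Claim.} Given $(M,B)$ and $a\in\theta(M)$, there is $(M',C)\ge(M,B)$ with $\tp(a/C)\notin S_*(C)$.

\medskip
We may assume $\tp(a/B)\in S_*(B)$. This type is large, so Lemma \ref{lem:large}(i) gives $C\succ B$ of size at most $\mu$ and an extension $q\in S(C)\setminus S_*(C)$ of it. Moving $C$ by an automorphism over $B$, we may assume $a\models q$.

Since $\tp(a/B)\in S_*(B)$, the type of an enumeration of $P^C$ over $Ba$ is finitely satisfiable in $P^B$. It therefore extends to a complete type over $M$ that is finitely satisfiable in $P^B$. Move $C$ by an automorphism over $Ba$ so that $P^C$ realizes this extension. We still have $B\prec C$ and $\tp(a/C)\notin S_*(C)$. Any model $M'\supseteq M\cup C$ of size $\mu$ now proves the Claim.

\medskip
Build an increasing continuous chain $\langle(M_i,B_i):i\le\mu\rangle$. To pass from $i$ to $i+1$, first apply the Claim successively to all $a\in\theta(M_i)$, taking unions at limits. Then enlarge the model, leaving the subset unchanged, so that it realizes all types over subsets of $M_i$ of size less than $\kappa$. There are at most $\mu$ such types.

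Put $(M^*,B^*)=(M_\mu,B_\mu)$. Since $\mu\ge\kappa$ is regular, $M^*$ is $\kappa$-saturated. The set $B^*\succ A$ is complete. By \eqref{eq:persist}, no $a\in\theta(M^*)$ has $\tp(a/B^*)\in S_*(B^*)$. But a model $M\prec M^*$ containing $B^*$ has a realization of $\theta$, and if $P^M=P^{B^*}$, then the type of this realization is in $S_*(B^*)$.
\end{proof}

We can now prove the main theorem. Its proof does not use Section 5.

\begin{theorem}\label{th:main}
Let $T$ be countable, with $P$ not necessarily stably embedded. The following are equivalent.
\begin{enumerate}
\item $T$ has the finite witness property.
\item For every complete $A$ and every finite tuple of variables $x$, the types in $S_*(A)$ form a comeagre subset of the Stone space $S_x(A)$.
\item $T$ has $\aleph_1$-inner existence.
\item $T$ has $\kappa$-inner existence for some $\kappa$.
\end{enumerate}
In particular, a countable theory with the finite witness property has full existence.
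\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). For each $\psi$, the types containing a formula that covers $\psi$ form a dense open set. There are countably many $\psi$, and by Observation \ref{obs:cover} the intersection of these sets lies in $S_*(A)$.

(ii)$\Rightarrow$(iii). We check the assumption of Lemma \ref{lem:max} for $\lambda=\aleph_0$. Let $B$ be complete and let $\theta_0(x)$ be a consistent formula over $B$. Choose dense open sets $O_n\subseteq S_x(B)$ with $\bigcap_n O_n\subseteq S_*(B)$. Choose consistent formulas $\theta_{n+1}$ over $B$ with $[\theta_{n+1}]\subseteq[\theta_n]\cap O_n$. Then $\{\theta_n:n<\omega\}$ is as required.

(iii)$\Rightarrow$(iv) is trivial.

(iv)$\Rightarrow$(i). Increasing $\kappa$, we may assume it is uncountable. Apply Proposition \ref{prop:converse} with $\mu=(2^\kappa)^+$.
\end{proof}

Taking $\mu=\kappa$ in Proposition \ref{prop:converse}, and using the uniqueness of saturated models, we see that one model suffices as a test.

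\begin{co}
Let $T$ be countable, let $\kappa=\kappa^{<\kappa}$ be uncountable, and let $M^*$ be the saturated model of size $\kappa$. Then $T$ has the finite witness property if and only if every complete subset of $M^*$ lies in an elementary submodel of $M^*$ with the same $P$-part.
\end{co}

We turn to languages of arbitrary size.

\begin{theorem}\label{th:lambda}
Let $P$ be stably embedded, $\lambda\ge|T|$, and $N\models T^P$ a $\lambda$-compact model. Assume that every complete set with $P$-part $N$ has local character over $P$. This holds if $T$ is fully stable over $N$, and it holds if $T$ is rosy.

Then every complete $A$ with $P^A=N$ is contained in a $\lambda$-compact model $M$ with $P^M=N$. Such an $M$ exists inside every $\lambda^+$-saturated model containing $A$.
\end{theorem}

\begin{proof}
The two special cases come from Lemma \ref{lem:lc}. We check the assumption of Lemma \ref{lem:max}. Let $B$ be complete with $P^B=N$, and let $\pi_0(x)$ be a partial type over $B$ of size less than $\lambda$. List the formulas $\psi(x,y,z)$ as $\langle\psi_i:i<|T|\rangle$.

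Build an increasing continuous chain of partial types $\pi_i$ over $B$, where $\pi_{i+1}$ adds one formula to $\pi_i$ and covers $\psi_i$. For $i<|T|$ we have $|\pi_i|\le|\pi_0|+|i|<\lambda$. So $\pi_i$ is thick by Lemma \ref{lem:thick}, and Proposition \ref{prop:lc} provides $\pi_{i+1}$. The union has size at most $\lambda$, and Observation \ref{obs:cover} applies to it.
\end{proof}

Every structure is $\aleph_0$-compact, so this includes \cite[Theorem 7.6(i)]{Us25}. For $\lambda>|T|$ it includes the $\lambda$-existence statement of \cite{Us26}.

\begin{re}
Local constructibility cannot be kept in this generality. Let $T$ be the theory of the disjoint union of a pure infinite set $P$ and a random graph. It is simple and $P$ is stably embedded, so it has the finite witness property. Let $A$ consist of an infinite subset of $P$ and an infinite anticlique. A model containing $A$ needs new vertices, and no new vertex has a locally isolated type over a set containing $A$.
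\end{re}

Every completion of $ACFA$ is simple, and its fixed field is stably embedded \cite{CH99}. Hence:

\begin{co}\label{co:acfa}
Let $T$ be a completion of $ACFA$ of any characteristic, $P$ the fixed field, and $\lambda$ uncountable. Every complete set $A$ with $P^A$ $\lambda$-saturated is contained in a $\lambda$-saturated model whose fixed field is $P^A$.
\end{co}

\section{Compactness of the $P$-part}

For uncountable $T$, Theorem \ref{th:lambda} asks that $N$ be $|T|$-compact even if one wants only some model over $A$. We show that, apart from possibly successors of singular cardinals, nothing weaker will do.

\begin{fact}[Todor\v cevi\'c \cite{To87}]\label{fact:tod}
For every infinite regular $\kappa$ there is $c:[\kappa^+]^2\to\kappa$ which takes all values on the pairs from any subset of $\kappa^+$ of size $\kappa^+$.
\end{fact}

\begin{theorem}\label{th:compact}
Let $\lambda$ be an infinite cardinal which is not the successor of a singular cardinal. Let $N$ be an infinite structure, in a language of size at most $\lambda$, which is not $\lambda$-compact. Then there are an expansion $N'$ of $N$ by fewer than $\lambda$ constants and a complete theory $T$ with $|T|\le\lambda$ such that:
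\begin{enumerate}
\item $P$ is stably embedded, and $T^P$ is $\Th(N')$ up to Morleyization;
\item $T$ is fully stable;
\item $N'$ is not the $P$-part of any model of $T$.
\end{enumerate}
\end{theorem}

\begin{proof}
Some partial type over $N$ of infinite size $\mu<\lambda$ is omitted in $N$. Name its parameters to get $N'$, and let $T_0$ be the Morleyization of $\Th(N')$. By the assumption on $\lambda$ there is a regular $\kappa$ with $\mu\le\kappa<\lambda$. List the type as $\{\varphi_\xi(z):\xi<\kappa\}$, and take $c$ from Fact \ref{fact:tod}. For finite $s\subseteq\kappa^+$ put
\[
\Phi_s(z_\alpha:\alpha\in s):=\bigwedge_{\alpha<\beta\text{ in }s}
\bigl(\varphi_{c(\alpha,\beta)}(z_\alpha)\vee\varphi_{c(\alpha,\beta)}(z_\beta)\bigr).
\]
The theory $T$ has two sorts $P$ and $X$, and functions $f_\alpha:X\to P^{|z|}$ for $\alpha<\kappa^+$. It says that $P\models T_0$ and that, for each finite $s$, the map $(f_\alpha)_{\alpha\in s}$ sends $X$ onto the set defined by $\Phi_s$, with infinite fibres.

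To see that $T$ is consistent, take a model of $T_0$ with a tuple $e$ satisfying all the $\varphi_\xi$. Let $X$ consist of infinitely many copies of each sequence $(z_\alpha)_{\alpha<\kappa^+}$ from this model that satisfies every $\Phi_s$. A solution of one $\Phi_s$ extends to such a sequence by putting $e$ in the other places.

Next, consider an isomorphism $g$ between substructures of size at most $\lambda$ of two $\lambda^+$-saturated models of $T$. Since $T_0$ eliminates quantifiers, $g$ extends to any $\lambda$ further elements of $P$. To extend it to a new $a\in X$, first add all $f_\alpha(a)$ to its domain. The conditions $f_\alpha(x)=g(f_\alpha(a))$ for $\alpha<\kappa^+$, together with $x\notin\operatorname{ran}g$, are finitely satisfiable by the axioms. Any realization can serve as $g(a)$. So $T$ is complete and eliminates quantifiers in this language, and (i) follows.

Let $A$ be complete and $\tp(a/A)\in S_*(A)$. The coordinates of $a$ in $P$ lie in $P^A$, and so do the values of the $f_\alpha$ on its coordinates in $X$. By quantifier elimination the type is determined by these elements, and by the equalities that the coordinates in $X$ satisfy with each other and with elements of $A$. Thus $|S_*(A)|\le|A|^{\kappa^+}\le|A|^{|T|}$, which gives (ii).

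Finally, suppose $M\models T$ has $P$-part $N'$, and pick $a\in X^M$. For each $\alpha$ there is $\xi_\alpha<\kappa$ with $\neg\varphi_{\xi_\alpha}(f_\alpha(a))$. Some value $\xi$ occurs as $\xi_\alpha$ for $\kappa^+$ many $\alpha$. Among these there are $\alpha<\beta$ with $c(\alpha,\beta)=\xi$. This contradicts $\Phi_{\{\alpha,\beta\}}(f_\alpha(a),f_\beta(a))$.
\end{proof}

We do not know whether the restriction on $\lambda$ can be removed.

\section{Full existence and GCH}

By Theorem \ref{th:main} and Remark \ref{re:absolute}, inner existence is absolute for countable theories. We now show that full existence is not, so it cannot be added to the list in Theorem \ref{th:main} with any absolute condition in place of (i).

A \emph{corner} in $V^2$ is a triple $((u,v),(u',v),(u,v'))$ with $u\ne u'$ and $v\ne v'$. The following lemma is a version of classical decomposition results of Sierpi\'nski and of Erd\H os and Kakutani \cite{EK43}.

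\begin{lem}\label{lem:corner}
Let $\kappa$ be infinite. Then $V^2$ has a colouring in $\kappa$ colours with no monochromatic corner if and only if $|V|\le\kappa^+$.
\end{lem}

\begin{proof}
A colouring has no monochromatic corner exactly when each point $(u,v)$ is the only one of its colour in its row $V\times\{v\}$, or in its column $\{u\}\times V$.

If $V\subseteq\kappa^+$, fix injections $h_\beta:\beta+1\to\kappa$ for $\beta<\kappa^+$. Colour $(u,v)$ by $(0,h_v(u))$ if $u\le v$, and by $(1,h_u(v))$ otherwise. This has the required property.

Conversely, suppose that such a colouring exists and $|V|>\kappa^+$. Fix $\kappa^+$ rows. Each has at most $\kappa$ points that are alone in their colour in that row, so some column avoids all these points. It meets the fixed rows in $\kappa^+$ points, each alone in its colour in the column. This is impossible.
\end{proof}

\begin{theorem}\label{th:gch}
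There is a decidable $\aleph_0$-categorical theory $T$, with $P$ stably embedded, such that ZFC proves: $T$ has full existence if and only if GCH holds.
\end{theorem}

\begin{proof}
\emph{The theory.} Take four sorts $U,V,Q,X$, and let $P=U\cup V$. There are relations $R\subseteq U\times V$ and $E\subseteq Q^3$, and functions
\[
g=(g_0,g_1):Q\to V^2,\qquad f:X\times Q\to U.
\]
In this proof, ``substructure'' refers to this language. Call a structure \emph{admissible} if, whenever $E(q_0,q_1,q_2)$ holds,
\begin{itemize}
\item[(a)] $(g(q_0),g(q_1),g(q_2))$ is a corner, and
\item[(b)] for every $x\in X$, the values $f(x,q_0),f(x,q_1),f(x,q_2)$ are not all equal.
\end{itemize}

Finite admissible structures $B_1,B_2$ can be amalgamated over a common, possibly empty, substructure. Take their disjoint union over it, with no new instances of $R$ or $E$. For each pair $(x,q)$ on which $f$ is not yet defined, add a different new element of $U$ as its value. Every $E$-triple lies in $B_1$ or in $B_2$ and has distinct entries. So an instance of (b) either lies in one $B_i$, or involves a new value that differs from the other two.

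The class of finite admissible structures is also hereditary and decidable, and $n$ elements generate at most $n^2+3n$ elements. Its Fra\"\i ss\'e limit therefore has a decidable $\aleph_0$-categorical theory $T$ with quantifier elimination. By compactness and quantifier elimination, every admissible extension of a substructure of $\cC$ embeds into $\cC$ over that substructure.

No function has an argument in $P$. So a relation on $P$ definable over a substructure $A$ is definable without quantifiers in $(U,V,R)$ over $P^A$. Hence $P$ is stably embedded, and its induced structure is the random bipartite graph. It also follows that a set $A$ is complete if and only if it is a substructure and $P^A$ is a model of the theory of the random bipartite graph.

\medskip
\emph{Suppose $2^\kappa>\kappa^+$ for some infinite $\kappa$.} By Hausdorff's theorem, $\kappa$ has an independent family of $2^\kappa$ subsets: every finite intersection of distinct members, some of them complemented, is infinite. Alter $\kappa$ of the members by finite sets so that, for any disjoint finite $s,t\subseteq\kappa$, some member contains $s$ and misses $t$. With membership as $R$, we obtain a random bipartite graph $(U^A,V^A,R)$ with $|U^A|=\kappa$ and $|V^A|=2^\kappa$.

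Let $Q^A$ be a copy of $(V^A)^2$ with the obvious $g$. Let $E$ hold of all corners, and let $X^A=\emptyset$. This structure $A$ is admissible, so it is a complete subset of $\cC$. Suppose $M\supseteq A$ is a model with $P^M=P^A$, and take $x\in X^M$. Then $f(x,\cdot)$ colours $(V^A)^2$ in $\kappa$ colours with no monochromatic corner, contradicting Lemma \ref{lem:corner}.

\medskip
\emph{Suppose GCH holds.} Let $A$ be complete, and let $\theta(w)$ be a consistent formula over $A$ in a single variable. We find $a\models\theta$ such that $A\cup\{a\}$ is a substructure with $P$-part $P^A$. Such a set is again complete, so iteration and the Tarski--Vaught test will give the existence property.

We may assume that $\theta$ has no solution in $A$, and hence none in $P$. Let $A_0\subseteq A$ be a finite substructure containing the parameters of $\theta$, and let $a\models\theta$. The substructure generated by $A_0a$ is $A_0ad$ for a finite tuple $d$ from $P$. Let $\delta(w,z)$ isolate $\tp(ad/A_0)$. Since $\exists w\,\delta(w,z)$ has a solution in $P^A$, we may choose $a$ and $d$ with $d\in P^A$. Adding $d$ to $A_0$, we may assume that $A_0\cup\{a\}$ is a substructure.

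We define an admissible structure on $A\cup\{a\}$ extending both $A$ and $A_0\cup\{a\}$. Add no further instances of $E$. It remains to define the missing values of $f$.

If $a\in Q$, then for each $x\in X^A\setminus A_0$ choose $f(x,a)\in U^A$ outside the finite set $\{f(x,q):q\in Q^{A_0}\}$. An $E$-triple containing $a$ lies in $A_0\cup\{a\}$, so (b) holds.

If $a\in X$, note that distinct elements of $V^A$ have distinct neighbourhoods in $U^A$. Thus $|V^A|\le2^{|U^A|}=|U^A|^+$. By Lemma \ref{lem:corner} there is a colouring $c:(V^A)^2\to U^A\setminus A_0$ with no monochromatic corner. Put $f(a,q)=c(g(q))$ for $q\in Q^A\setminus A_0$. The values $f(a,q)$ for $q\in Q^{A_0}$ lie in $A_0$. So an $E$-triple on which $f(a,\cdot)$ is constant lies wholly inside or wholly outside $A_0$. The first is impossible since $A_0\cup\{a\}$ is admissible, and the second by (a) and the choice of $c$.

In both cases, embed the new structure into $\cC$ over $A$. By quantifier elimination the image of $a$ satisfies $\theta$.
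\end{proof}

Our last example shows that rosiness cannot be replaced by NIP in Theorem \ref{th:lambda}, and that full stability cannot be replaced by categoricity over $P$. The latter means that any two models with the same $P$-part are isomorphic over it.

\begin{ex}\label{ex:torsor}
\emph{There is a countable NIP theory, categorical over a stably embedded predicate, which fails full existence.}

For an algebraically closed nontrivially valued field $F$, let $M(F)$ have three sorts. The sort $P$ is the valued field $F$. The sort $X$ is a copy of $F$, equipped only with the difference map $X^2\to P$. The third sort consists of the balls $\{x\in X:v(x-x_0)\ge\gamma\}$, for $x_0\in X$ and $\gamma\in v(F^\times)$, with the membership relation.

Let $\Gamma=\bigoplus_{\alpha<\omega_1}\mathbb Q\gamma_\alpha$, ordered by the sign of the last nonzero coefficient. For finite $s\subseteq\omega_1$, let $\Gamma_s$ be the span of $\{\gamma_\alpha:\alpha\in s\}$. Consider the fields of Hahn series
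\[
\widehat K=\mathbb C((t^\Gamma)),\qquad K=\bigcup_s\mathbb C((t^{\Gamma_s})).
\]
Both are algebraically closed with value group $\Gamma$, so $K\prec\widehat K$ by model completeness of $ACVF$. Let $T=\Th(M(\widehat K))$. The structure $M(F)$ is interpretable in $F$, uniformly and without parameters. So $T$ is NIP, and $P$ is stably embedded with no structure beyond that of a valued field. Choosing an origin in $X$ identifies any model of $T$ having $P$-part $F$ with $M(F)$. So $T$ is categorical over $P$.

For $a\in\widehat K$, let $M_a\subseteq M(\widehat K)$ have as its sorts $K$, $a+K$, and the balls meeting $a+K$. Then $M_0\prec M(\widehat K)$. Translations of $X$ induce automorphisms fixing $P$, so $M_a\prec M(\widehat K)$ for every $a$.

As in the usual construction of an Aronszajn tree \cite[II.5.9]{Ku80}, fix injections $e_\alpha:\alpha\to\omega$, for $\alpha<\omega_1$, such that $e_\beta\rest\alpha$ and $e_\alpha$ differ in finitely many places whenever $\alpha<\beta$. Put
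\[
a_\alpha=\sum_{\xi<\alpha}e_\alpha(\xi)\,t^{\gamma_\xi},\qquad
b_\alpha=\{x\in X:v(x-a_\alpha)\ge\gamma_\alpha\}.
\]
For $\alpha\le\beta$, the difference $a_\beta-a_\alpha$ is a finite sum of monomials plus an element of valuation at least $\gamma_\alpha$. So $b_\alpha\in M_{a_\beta}$. By Observation \ref{obs:basic}(ii), each $K\cup\{b_\alpha:\alpha\le\beta\}$ is complete, and so is
\[
A=K\cup\{b_\alpha:\alpha<\omega_1\}.
\]

Suppose $A\subseteq M\prec\cC$ and $P^M=K$. Pick $x\in X^M$, and pick $y_\alpha\in X^M$ in the ball $b_\alpha$. Then $u_\alpha=x-y_\alpha$ lies in $K$. The point $w_\alpha=a_\alpha+u_\alpha$ of $M(\widehat K)$ satisfies
\[
v(x-w_\alpha)=v(y_\alpha-a_\alpha)\ge\gamma_\alpha .
\]
Hence $v(w_\alpha-w_\beta)\ge\gamma_\alpha$ for $\alpha\le\beta$. We may therefore define $e(\xi)\in\mathbb C$ to be the coefficient of $t^{\gamma_\xi}$ in $w_\alpha$, for any $\alpha>\xi$.

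An element of $K$ has a nonzero coefficient at only finitely many of the $t^{\gamma_\xi}$. So $e\rest\alpha$ differs from $e_\alpha$ in finitely many places. It follows that on each $\alpha<\omega_1$ the function $e$ is finite-to-one and takes a value outside $\omega$ at only finitely many points. Countable subsets of $\omega_1$ are bounded, so the same holds on all of $\omega_1$. This makes $\omega_1$ countable, a contradiction.
\end{ex}

\end{document}
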